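\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Mb}{\overline{\operatorname{M}}}
\newcommand{\Mo}{\operatorname{M}}
\newcommand{\Mzn}{\Mb_{0,n}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Fus}{\operatorname{Fus}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\git}{/\!\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Models of $\Mzn$ from conformal blocks of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

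\begin{abstract}
We determine all curves on $\Mzn$ contracted by a conformal blocks divisor for $\sL_2$ with arbitrary weights, or for $\sL_r$ with fundamental weights, at every level. This identifies large families of the associated models with Veronese quotients, Hassett spaces and modular compactifications, without the F-conjecture. It also shows that some $\sL_2$ models are not Veronese quotients.
\end{abstract}

\maketitle

\section*{Introduction}

A base point free divisor on the moduli space $\Mzn$ of stable pointed rational curves gives a morphism with connected fibers onto a normal projective variety, its \emph{model}. The model depends only on the set of curves on which the divisor has degree zero. Conformal field theory supplies many such divisors, the conformal blocks divisors $\DD(\sL_r,\ell,\vec\lambda)$ of \cite{Fak}. Geometric Invariant Theory supplies many candidates for their models, the Veronese quotients $V^d_{\gamma,A}$ of \cite{GJM}.

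The two constructions were matched for $\sL_2$ at the critical level by Fakhruddin \cite{Fak}, and at level one by Giansiracusa and Gibney \cite{Gia,GG}. Extending \cite{AGS}, Gibney, Jensen, Moon and Swinarski \cite[Theorem 4.7]{GJMS} proved that the model of $\DD(\sL_2,\ell,\omega_1^{2g+2})$ is a Veronese quotient for $1\le\ell\le g$. Further higher level families were matched with Hassett spaces in \cite[Theorem 5.5]{GJMS} and in \cite{BGM2}, but only assuming the F-conjecture, to which the recent preprint \cite{FC} gives counterexamples.

After the background in \S\ref{s:back}, we:
\begin{enumerate}
\item show how to recover marked points from conformal blocks (\S\ref{s:recover});
\item find every curve contracted by $\DD(\sL_r,\ell,\vec\lambda)$ when $r=2$, and when $r$ is arbitrary and the weights are fundamental (Theorem \ref{main});
\item identify the resulting models in several large families (\S\ref{s:models});
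\item show that Theorem \ref{main} does not hold for all weights when $r\ge3$, and state what remains open (\S\ref{s:conj}).
\end{enumerate}
We now describe these in turn.

\subsection{Recovering the marked points}
Conjecture 5.6 of \cite{GJMS} predicts that a nontrivial type A divisor with nonzero weights separates the points of $\Mo_{0,n}$. Belkale, Gibney and Mukhopadhyay \cite{BGM2} disproved it for $\sL_r$ with $r\geq5$ odd. We prove it for $\sL_2$, and for every $\sL_r$ when the weights are all multiples of $\omega_1$ or all fundamental (Corollary \ref{separate}). The point is that the level of a block is a degree. It is additive on products, so a product of $\ell$ nonconstant invariants can have level $\ell$ only if every factor has level one.

Products of conformal blocks are studied in \cite{Man} and applied to divisors in \cite[\S2]{BGM2}. Our blocks are determinants of a familiar kind; compare \cite{Bel} and the Cox ring generators of \cite{CT}. The idea of passing from $\sL_r$ to $\sL_2$ by selecting two rows of each Young diagram is from \cite[\S3]{BGM2}, where it is used to prove that divisors are nonzero.

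\subsection{The contracted curves}
There are two known reasons for a conformal blocks divisor to forget moduli of a stable curve. It forgets a component if the level is above the critical level for all weights that can reach that component. It forgets the position of a node if only the zero weight can pass through it. Theorem \ref{main} says that in our two cases nothing else is forgotten. In particular these models are determined by the F-curves they contract (Corollary \ref{Fcurves}). For $\sL_2$ and $n=6$, inequalities governing the contracted F-curves were found by Swinarski \cite{Swi}.

\subsection{The models}
Write weights of $\sL_2$ as integers $\lambda_i$ with sum $2m$, and let $\ell\ge2$. Every nontrivial $\DD(\sL_2,\ell,\vec\lambda)$ with nonzero weights descends to the normalization of
\[
V^{m-\ell}_{\frac{\ell-1}{\ell+1},\,(\frac{\lambda_1}{\ell+1},\dots,\frac{\lambda_n}{\ell+1})},
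\]
and it is ample there if $\lambda_i+\lambda_j\le\ell+1$ for all $i\neq j$ (Theorem \ref{veronese}). The main theorem of \cite{GJMS} is the case $\lambda_i=1$. Some bound on the weights is needed: for even $n$ with $16\le n\le2\ell$, the weights $(\ell-1)^n$ give no Veronese quotient at all (Proposition \ref{notveronese}). For weights away from explicit walls, the model is one of Smyth's compactifications, up to normalization (Proposition \ref{smyth}).

In higher rank, for $r,\ell\ge3$, the model of every nontrivial $\DD(\sL_r,\ell,\omega_x^n)$ is an explicit Hassett space (Theorem \ref{higher}). The conditional results of \cite{GJMS} and \cite{BGM2} mentioned above both become unconditional.

\section{Background on conformal blocks and Veronese quotients}\label{s:back}

In this section we collect the facts we use about conformal blocks, and describe the curves contracted by the maps to Veronese quotients. We work over $\CC$, with $n\geq 4$. For a vector $a$ we write $a_I=\sum_{i\in I}a_i$, and $1_I$ is the indicator vector of $I$.

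\subsection{Conformal blocks}
A dominant weight $\lambda$ of $\sL_r$ is a Young diagram with at most $r$ rows, taken modulo columns of height $r$. After these columns are deleted, the number of boxes is denoted $|\lambda|$ and the number of columns is the \emph{level} of $\lambda$. Thus $|\lambda|+|\lambda^*|$ is $r$ times the level. Weights $\lambda_1,\dots,\lambda_n$ of level at most $\ell$ define a vector bundle $\VV=\VV(\sL_r,\ell,\vec\lambda)$ on $\Mzn$ with first Chern class $\DD=\DD(\sL_r,\ell,\vec\lambda)$.

\begin{itemize}
\item[(C1)] $\VV$ is a quotient of the constant bundle of coinvariants \cite[Lemma 2.5]{Fak}. Its dual fibers are therefore subspaces $W_z=W_z(\vec\lambda)$ of $(\bigotimes V_{\lambda_i}^*)^{\sL_r}$, and $\DD$ is the pullback of the Pl\"ucker class under $z\mapsto W_z$. For distinct $z_1,\dots,z_n\in\CC$, the space $W_z$ consists of the invariants killed by $(\sum z_i\xi^{(i)})^{\ell+1}$, where $\xi$ is a highest root vector \cite[Proposition 4.1]{Bea}.
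\item[(C2)] If $\lambda_i=0$, then $\VV$ is pulled back by the map forgetting the $i$th point \cite[Proposition 2.4]{Fak}.
\item[(C3)] $\DD=0$ unless $\sum|\lambda_i|>r\ell$ and $\sum|\lambda_i^*|>r\ell$. This is vanishing above the critical level, together with the invariance of $\DD$ under $\vec\lambda\mapsto\vec\lambda^*$ \cite{BGM1}.
\item[(C4)] Let $\mu$ have no column of height $r$. Its level $\ell$ fusion product with $k\omega_1$ is the sum of the diagrams in the $r\times\ell$ rectangle obtained by adding $k$ boxes, no two in a column. Its product with $\omega_x$ is the sum of the diagrams of level at most $\ell$ obtained by adding $x$ boxes, no two in a row \cite{GW}. In particular, at level one $\VV$ has rank one when $r$ divides $\sum|\lambda_i|$.
\item[(C5)] For $r=2$ we identify $k\omega_1$ with $k$ and put
\[
g_J(I)=\sum_{i\in I\cap J}(\ell-\lambda_i)+\sum_{i\in I\setminus J}\lambda_i .
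\]
Then $\VV\neq0$ if and only if $\sum\lambda_i$ is even and $g_J([n])\ge\ell$ for all $J\subset[n]$ of odd size (\cite{RW}; see \cite[Lemma 5.1]{GJMS}).
\end{itemize}

\subsection{Restriction to strata}
A component $v$ of a stable curve, with $p$ special points, partitions $[n]$ into \emph{legs} $I_1,\dots,I_p$. Let $\Fus(I)$ be the set of weights occurring in the level $\ell$ fusion product of the $\lambda_i$, $i\in I$. The closure of a stratum is a product $\prod_v\Mb_{0,v}$ over the components. By factorization \cite[Proposition 2.4]{Fak}, $\DD$ restricts there to $\sum_v\operatorname{pr}_v^*\DD_v$, where
\begin{equation}\label{factor}
\DD_v=\sum_{\vec\mu\in\prod_j\Fus(I_j)}c_{\vec\mu}\,\DD(\sL_r,\ell,\vec\mu),\qquad c_{\vec\mu}>0 .
\end{equation}

Let $B\subset\Mzn$ be an irreducible curve. By a \emph{component over $B$} we mean a component $v$ of the stable curve at a general point of $B$. Let $B_v$ be the projection of $B$ to $\Mb_{0,v}$. It meets the interior, and we say that $v$ \emph{moves} if $B_v$ is not a point.

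\subsection{The curves contracted by $\varphi_{\gamma,A}$}
Let $U_{d,n}$ be the variety of $n$-pointed rational normal curves in $\PP^d$ and their limit cycles. Rational numbers $0\le\gamma<1$ and $0<a_i<1$ with $(d-1)\gamma+\sum a_i=d+1$ define a linearization $L$, a quotient $V^d_{\gamma,A}=U_{d,n}\git_L\SL(d+1)$, and a morphism $\varphi_{\gamma,A}:\Mzn\to V^d_{\gamma,A}$, which is birational for $\gamma>0$ \cite{Gia,GJM}. Put
\[
\phi(I)=\frac{a_I-1}{1-\gamma},\qquad \sigma(I)=\max\{0,\lfloor\phi(I)\rfloor+1\},
\]
so that $\phi(I)+\phi(I^c)=d-1$. The next lemma is in \cite{GJM} for linearizations off the walls, and is discussed for F-curves in \cite[\S1]{GJMS}. We need it for all curves and on the walls.

\begin{lemma}\label{git}
If $\gamma>0$, then $\varphi_{\gamma,A}$ contracts $B$ if and only if $\sum_j\sigma(I_j)\ge d$ for every moving component over $B$.
\end{lemma}

\begin{proof}
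Let $K\subset\Mb_{0,n}(\PP^d,d)$ be the open set of stable maps with semistable cycle. Stabilization and the cycle map give a proper map $K\to\Mzn\times U_{d,n}^{ss}$. Its image is closed, irreducible and invariant. Hence its image in $\Mzn\times V^d_{\gamma,A}$ is closed and irreducible, and is the graph of $\varphi_{\gamma,A}$. So if $Y$ lies in the closed orbit over $\varphi_{\gamma,A}(x)$, there is a stable map with stabilization $x$ and cycle $Y$.

A semistable cycle is reduced with smooth components, and its connected subcurves of degree $e$ span a $\PP^e$ \cite[Corollary 2.4]{GJM}. Suppose that a node of a map in $K$ cuts off a branch of degree $e>0$ carrying the markings $I$. The numerical criterion for the span of the other branch \cite[Proposition 2.2 and proof of Proposition 3.5]{GJM} gives
\[
\gamma(2(d-e)+1)+a_{I^c}\le(d-e+1)(1+\gamma),
\]
that is,
\begin{equation}\label{tail}
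d-e\ge\phi(I^c),\qquad\text{or equivalently}\qquad e\le\phi(I)+1 .
\end{equation}
Thus every branch has degree at most $\sigma(I)$, and there are no unmarked branches.

If $\sum\sigma(I_j)<d$, the component $v$ therefore has positive degree. It maps isomorphically to a component of $Y$, and its special points go to marked or singular points. This leaves finitely many possibilities for $v$ in a fiber of $\varphi_{\gamma,A}$. So $v$ does not move along a contracted curve.

Now let $\sum\sigma(I_j)\ge d$. We have $\sum\phi(I_j)=d-1-\frac{p-2}{1-\gamma}$. By decreasing $\gamma$ we can therefore find $L'$ arbitrarily close to $L$ with $\phi'(I_j)>\phi(I_j)$ for all $j$. For $L'$ close enough, $L'$-semistable points are $L$-semistable \cite{DH}. Take a stable map with stabilization $x$ and $L'$-semistable cycle. If $v$ had positive degree, then by \eqref{tail} the $j$th leg would have degree greater than $\phi(I_j)$, hence at least $\sigma(I_j)$, and the total degree would exceed $d$. So $v$ is contracted. Varying its special points does not change the cycle, so it does not change $\varphi_{\gamma,A}(x)$.
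\end{proof}

Hassett's morphism $\Mzn\to\Mb_{0,A}$ \cite{Has} contracts $B$ if and only if every moving component has a leg whose complement has weight at most $1$. When $\sum a_i=2$ we write $\Mb_{0,A}$ for $(\PP^1)^n\git_A\SL(2)$. The same rule then holds, by Lemma \ref{git} with $d=1$.

\section{Recovering the marked points from conformal blocks}\label{s:recover}

In this section we give two criteria, Propositions \ref{columns} and \ref{rows}, for $W_z$ to determine $z$. Here $z$ and $z'$ are tuples of distinct points of $\CC$. We say that they \emph{agree on $S$} if a M\"obius transformation takes $z_i$ to $z_i'$ for all $i\in S$. If they agree on two sets with at least three common elements, then they agree on the union.

\subsection{The level as a degree}
We realize $V_\lambda^*$ as the space of polynomial functions of a basis $(v_1,\dots,v_r)\in\SL(r)$ whose degree in $v_b$ is the length of the $b$th row of $\lambda$, and which are unchanged when a multiple of $v_b$ is added to a later vector. Conformal blocks are then invariant functions on $\SL(r)^n$, and can be multiplied.

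All root vectors are conjugate, so in (C1) we may take $\xi$ to be the elementary matrix $E_{12}$. For an invariant function $s$, let $\deg_zs$ be the degree in $t$ of the function obtained by applying $1+tz_i\xi$ to the $i$th basis, for all $i$. Then $W_z$ consists of the invariants of weight $\vec\lambda$ with $\deg_zs\le\ell$.

\begin{lemma}\label{degree}
For nonzero invariants, $\deg_z(ss')=\deg_zs+\deg_zs'$. If $s$ is not constant, then $\deg_zs\ge1$.
\end{lemma}

\begin{proof}
The first claim holds because $\SL(r)^n$ is irreducible. For the second, let $\sL_r[t]$ act by evaluation at the $z_i$. If $\deg_zs=0$, then $s$ is killed by $\sL_r$ and $\xi\otimes t$, which generate $\sL_r[t]$. This algebra surjects onto $\sL_r^{\,n}$, so $s$ is constant.
\end{proof}

\subsection{Explicit conformal blocks}\label{ss:det}
Let $\mu_1,\dots,\mu_p$ be diagrams in the $r\times\ell$ rectangle, with columns of height $r$ allowed. Suppose that they have $rm$ boxes in all, where $m\ge\ell$. Fix $z$. Let $\mathcal U$ be the variety of choices of
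\begin{itemize}
\item a pencil $P+tQ$ of $(m-\ell)\times m$ matrices having full rank at all $t\in\PP^1$, and
\item vectors $u_{j,a}\in\ker(P+z_jQ)$ for $1\le j\le p$ and $1\le a\le\ell$.
\end{itemize}
It is a vector bundle over an open subset of an affine space, so it is irreducible. To the box in row $b$ and column $a$ of $\mu_j$ attach the vector $v_{j,b}\otimes u_{j,a}\in\CC^r\otimes\CC^m$. Let $s_u$ be the determinant of these $rm$ vectors.

\begin{lemma}\label{det}
For every $u\in\mathcal U$ we have $s_u\in W_z(\vec\mu)$.
\end{lemma}

\begin{proof}
The function $s_u$ is invariant. A column of height $k$ enters only through $v_{j,1}\wedge\dots\wedge v_{j,k}$, so $s_u$ has weight $\vec\mu$. The matrix has $r$ blocks of $m$ rows, one for each coordinate $v^{(1)},\dots,v^{(r)}$ on $\CC^r$. Applying $1+tz_j\xi$ changes only the first block, whose columns become $(v^{(1)}+tz_jv^{(2)})u_{j,a}$. Multiply this block by an invertible matrix whose first $m-\ell$ rows are $Q$. These rows become $v^{(1)}Qu_{j,a}-tv^{(2)}Pu_{j,a}$, and adding $tP$ times the second block removes $t$ from them. Only $\ell$ rows still contain $t$.
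\end{proof}

We will use the following \emph{split} points of $\mathcal U$. Write $\CC^m=\bigoplus_{c=1}^\ell\CC^{m_c}$ with $m_c\ge1$. Take the pencil whose kernel is spanned by the vectors $\epsilon_c(t)=(1,t,\dots,t^{m_c-1})\in\CC^{m_c}$. For each $j$ give the $\ell$ columns of the rectangle distinct colors $c$, and put $u_{j,a}=\epsilon_c(z_j)$ if column $a$ has color $c$. If $rm_c$ boxes have color $c$ for every $c$, then $s_u$ is, up to sign, a product of $\ell$ determinants, one for each color.

At level one, a set $S$ of $rm$ points of weight $\omega_1$ gives the block
\[
s_S(z)=\det\big(v_{i,1}\otimes(1,z_i,\dots,z_i^{m-1})\big)_{i\in S}.
\]

\begin{lemma}\label{levelone}
The function $s_S(z)$ is nonzero. If $|S|\ge2r$ and $\deg_{z'}s_S(z)\le1$, then $z$ and $z'$ agree on $S$.
\end{lemma}

\begin{proof}
Partition $S$ into sets $N_1,\dots,N_r$ of size $m$, and let $v_{i,1}$ be the $b$th standard vector for $i\in N_b$. The value of $s_S(z)$ is the product of the Vandermonde determinants of the $N_b$, up to a sign independent of $z$. In particular it is nonzero.

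If $\deg_{z'}s_S(z)\le1$, then $s_S(z)$ and $s_S(z')$ are proportional, because the level one bundle has rank one. Fix four elements $i,j,k,l$ of $S$, and distribute the others so as to leave two places in each of $N_1$ and $N_2$. Let $[ij]$ be the value obtained with $i,j\in N_1$ and $k,l\in N_2$. Then
\[
[ij]\,[kl]=\pm\,C(z)\,(z_i-z_j)^2(z_k-z_l)^2,
\]
where $C(z)\neq0$ is the same for all three pairings. So if $\chi$ is the cross-ratio of the four points, both $\chi^2$ and $(1-\chi)^2$ take the same value at $z$ and at $z'$. Hence so does $\chi$.
\end{proof}

\subsection{Multiples of $\omega_1$}
A \emph{splitting} of $\vec k=(k_1,\dots,k_n)$ is a list of $\ell$ nonempty sets $S_1,\dots,S_\ell$, of sizes divisible by $r$, with $\sum_c1_{S_c}=\vec k$.

\begin{proposition}\label{columns}
Let $\lambda_i=k_i\omega_1$ with $k_i\ge1$. Assume that $\VV\neq0$ and $\sum k_i>r\ell$. If $\deg_{z'}\prod_cs_{S_c}(z)\le\ell$ for every splitting of $\vec k$, then $z$ and $z'$ agree on $[n]$. This is the case, in particular, if $W_z=W_{z'}$.
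\end{proposition}

\begin{proof}
By Lemmas \ref{degree} and \ref{det} the products lie in $W_z$, which gives the last sentence. Under the hypothesis, Lemma \ref{degree} forces $\deg_{z'}s_{S_c}(z)=1$ for each of the $\ell$ factors. By Lemma \ref{levelone}, $z$ and $z'$ agree on every set of size at least $2r$ that occurs in a splitting.

Since $\VV\ne0$, (C4) gives a chain of diagrams from the empty one to the empty one, whose $i$th step raises $k_i$ of the $\ell$ column heights by one modulo $r$. Recording the steps at which each column is raised, we get sets $S_c$ as required, except that some may be empty. As $\sum k_i>r\ell$, some set has at least $2r$ elements, and we can move $r$ of them into an empty set. Repeating this gives a splitting, in which we may assume $|S_1|\ge2r$.

Let $i\notin S_1$, say $i\in S_2$. If $S_1\subset S_2$, then $z$ and $z'$ agree on $S_2$. Otherwise exchange $i$ with an element $i'\in S_1\setminus S_2$. This gives another splitting, so $z$ and $z'$ agree on $(S_1\cup\{i\})\setminus\{i'\}$. In both cases they agree on $S_1\cup\{i\}$, and $i$ was arbitrary.
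\end{proof}

\subsection{Selecting two rows}

\begin{proposition}\label{rows}
Let $y$ be an $r\times p$ integer matrix in which entries of the same column differ by at most $\ell$. Suppose that the first two rows together have sum $2m$, and that every other row has sum $m$. Let $\mu_j$ be the dominant weight obtained by sorting the $j$th column, and let $\nu_j=|y_{1j}-y_{2j}|$. Assume that $\VV(\sL_2,\ell,\vec\nu)\ne0$ and $\sum\nu_j>2\ell$. If $W_z(\vec\mu)=W_{z'}(\vec\mu)$, then $z$ and $z'$ agree on the support of $\vec\nu$.
\end{proposition}

\begin{proof}
Subtract from each column its least entry. The hypotheses persist with a new $m$, the entries now lie in $[0,\ell]$, and $2m\ge\sum\nu_j>2\ell$. Label by $b$ the row of $\mu_j$ that comes from $y_{bj}$.

Restrict $s_u$ to the bases in which the vector for the row labeled $b\ge3$ is the $b$th standard vector, and the two remaining vectors lie in the span of the first two standard vectors. This locus is preserved by the operators $1+tz_j'\xi$. On it the matrix is block diagonal, and
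\[
s_u=\pm\, s'_u\prod_{b\ge3}\delta_b(u),\qquad \delta_b(u)=\det(u_{j,a}:a\le y_{bj}).
\]
Here $s'_u$ is the determinant of \S\ref{ss:det} for $\sL_2$ and the diagrams formed by the rows labeled $1$ and $2$.

No $\delta_b$ vanishes identically on $\mathcal U$. Indeed, list the $m$ boxes labeled $b$, one diagram after another, and color them cyclically with $\ell$ colors. Boxes of the same diagram get distinct colors, and at a corresponding split point $\delta_b$ is a product of Vandermonde determinants.

By Lemma \ref{det} and the hypothesis, $\deg_{z'}s_u\le\ell$ for all $u$. Hence $\deg_{z'}s'_u\le\ell$ on a dense subset of $\mathcal U$. This is a closed condition, so it holds on all of $\mathcal U$.

Let $S_1,\dots,S_\ell$ be a splitting of $\vec\nu$ for $\sL_2$. The $j$th two-row diagram has $\nu_j$ columns of height one. Give these the colors $c$ with $j\in S_c$, and give the columns of height $0$ or $2$ the other colors. Each color then has a positive even number $2m_c$ of boxes, which defines a split point $u$. In the factor of $s_u'$ of color $c$, a column of height two at $z_k$ amounts to dividing $\CC^{m_c}$ by $\epsilon_c(z_k)$. In suitable coordinates this replaces $\epsilon_c(t)$ by $(t-z_k)(1,\dots,t^{m_c-2})$. So $s'_u$ is a nonzero multiple of $\prod_cs_{S_c}(z)$, and Proposition \ref{columns} applies to the support of $\vec\nu$.
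\end{proof}

\section{The curves contracted by conformal blocks divisors}\label{s:main}

In this section we prove the main theorem. From now on all $\lambda_i$ are nonzero and $\VV\ne0$.

\begin{definition}
A leg $I$, or the corresponding special point, is \emph{inert} if $\Fus(I)=\{0\}$ or $\Fus(I^c)=\{0\}$. A component with legs $I_1,\dots,I_p$ is \emph{heavy} if there are $\mu_j\in\Fus(I_j)$ with
\[
\sum_j|\mu_j|>r\ell\qquad\text{and}\qquad\sum_j|\mu_j^*|>r\ell,
\]
and \emph{light} otherwise.
\end{definition}

\begin{theorem}\label{main}
Let $\ell\ge1$, and suppose that $r=2$ or that all $\lambda_i$ are fundamental weights. An irreducible curve $B\subset\Mzn$ satisfies $\DD(\sL_r,\ell,\vec\lambda)\cdot B=0$ if and only if, on every heavy component over $B$, all cross-ratios of non-inert special points are constant along $B$.
\end{theorem}

The conditions are made explicit in \S\ref{ss:sl2} and \S\ref{ss:higher}. The theorem will follow from the next statement, which we prove first for $r=2$ and then for fundamental weights.

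\begin{proposition}\label{vertex}
In the setting of Theorem \ref{main}, consider a heavy component whose set $E$ of non-inert legs has at least four elements. If $W_z(\vec\mu)=W_{z'}(\vec\mu)$ for all $\vec\mu\in\prod_j\Fus(I_j)$, then $z$ and $z'$ agree on $E$.
\end{proposition}

\subsection{The case of $\sL_2$}\label{ss:sl2}
Let $\ell_I\in\{\ell-1,\ell\}$ have the parity of $\lambda_I$. Apply (C5) to the weights in $I$ and one more weight. This shows that $\Fus(I)$ is an arithmetic progression of step $2$, with largest element
\begin{equation}\label{h}
h(I)=\min\big(\{\ell_I\}\cup\{g_J(I):J\subset I,\ |J|\text{ even}\}\big).
\end{equation}
So a component is heavy if and only if $\sum_jh(I_j)>2\ell$. Also, $\Fus(I)=\{0\}$ if and only if $I$ consists of an even number of points of weight $\ell$.

For $r=2$, Proposition \ref{vertex} follows at once from Proposition \ref{columns} and the next lemma.

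\begin{lemma}\label{sl2lemma}
Let $r=2$, and consider a heavy component with $|E|\ge4$. Let $\mathcal F$ be the set of $\vec\mu\in\prod\Fus(I_j)$ with $\VV(\sL_2,\ell,\vec\mu)\ne0$. Among the elements of $\mathcal F$ with $\sum\mu_j>2\ell$, either one has support $E$, or $|E|\ge5$ and two have as supports distinct subsets of $E$ of size $|E|-1$.
\end{lemma}

\begin{proof}
The set $\mathcal F$ is nonempty by factorization, and its elements vanish on inert legs. If $\Fus(I_j^c)=\{0\}$ for some $j$, then all other legs consist of points of weight $\ell$. In that case $\mathcal F=\{\ell\,1_E\}$ and we are done. Otherwise the inert legs have $h=0$, and we omit them.

Choose $\vec\mu\in\mathcal F$ with support as large as possible and, subject to this, with largest sum. If $\mu_j<h(I_j)$, then raising $\mu_j$ by $2$ must violate (C5). By parity, there is then a set $J\ni j$ of odd size with
\begin{equation}\label{tight}
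\sum_{i\in J}(\ell-\mu_i)+\sum_{i\notin J}\mu_i=\ell .
\end{equation}

Suppose that $\mu_j=0$ for some $j\in E$. Then \eqref{tight} shows that every $\mu_i$ is $0$ or $\ell$. Since $\Fus(I_j^c)\ne\{0\}$, there is $i\ne j$ for which $\Fus(I_i)$ has more than one element. For any such $i$, replace $\mu_j$ by $2$, and replace $\mu_i$ by $2$ if it is $0$ and by $\ell-2$ if it is $\ell$. The result lies in $\mathcal F$, because fusion with $\ell$ is the involution $k\mapsto\ell-k$. By maximality of the support, $\ell=2$ and $\mu_i=2$. Any other zero entry would qualify as such an $i$, so there is none. Thus $\mathcal F$ contains $2\cdot1_{E\setminus\{j\}}$ and $2\cdot1_{E\setminus\{i\}}$, and $|E|-1$ is even. This is the second alternative.

Suppose now that $\vec\mu$ has support $E$ and $\sum\mu_i\le2\ell$. Since the component is heavy, $\mu_j<h(I_j)$ for some $j$. The left side of \eqref{tight} is at least $(|J|-2)\ell+2\sum_{i\notin J}\mu_i$, which exceeds $\ell$ if $|J|\ge3$. So $J=\{j\}$ and $\mu_j=\sum_{i\ne j}\mu_i$. This can hold for only one $j$, so $\mu_i=h(I_i)$ for all $i\ne j$. But then $\sum h(I_i)=h(I_j)+\mu_j\le2\ell$, a contradiction.
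\end{proof}

\subsection{The case of fundamental weights}
Let $\lambda_i=\omega_{x_i}$, with $0<x_i<r$ and $\sum x_i=rm$. Let $\widetilde\Pi(I)\subset\ZZ^r$ be the set of sums $\sum_{i\in I}1_{K_i}$ with $K_i\subset[r]$ and $|K_i|=x_i$. Let $\Pi(I)$ be the subset of vectors whose entries differ by at most $\ell$. A \emph{transfer} moves one unit from an entry of a vector to a strictly smaller entry.

\begin{lemma}\label{transfer}
The sets $\widetilde\Pi(I)$ and $\Pi(I)$ are stable under permutations and transfers. The set $\Fus(I)$ consists of the weights $\mu$ obtained by sorting vectors $y\in\Pi(I)$. For these, $|\mu|=x_I-r\min y$ and $|\mu^*|=r\max y-x_I$.
\end{lemma}

\begin{proof}
If $y_b>y_c$, then some $K_i$ contains $b$ and not $c$, and we replace $b$ by $c$ in it. This proves stability under transfers. By (C4), every element of $\Fus(I)$ comes from $\Pi(I)$.

Conversely, let $y\in\Pi(I)$ and fix $i\in I$. If $c\in K_i$, $b\notin K_i$ and $y_b>y_c$, then another $K_{i'}$ contains $b$ and not $c$. Exchanging $b$ and $c$ in both sets leaves $y$ unchanged. So we may assume that $K_i$ indexes $x_i$ largest entries of $y$. Then $y-1_{K_i}\in\Pi(I\setminus\{i\})$, and we conclude by induction and (C4). The last formulas are the definitions of $|\mu|$ and $|\mu^*|$.
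\end{proof}

\begin{proof}[Proof of Proposition \ref{vertex} for fundamental weights]
Consider matrices $y$ whose $j$th column lies in $\Pi(I_j)$, and put $\nu_j=|y_{1j}-y_{2j}|$. Call $y$ \emph{good} if its first two rows together have sum $2m$ and $\sum\nu_j\ge2\ell+2$.

\emph{Step 1: there is a good matrix.} Since the component is heavy, Lemma \ref{transfer} gives a matrix whose first row has sum at least $m+\ell+1$ and whose second row has sum at most $m-\ell-1$. Suppose that these sums add up to more than $2m$. Then some row $b\ge3$ has sum less than $m$, so in some column we can transfer from row $1$ to row $b$. Repeat this until the two sums add up to $2m$. The second row is unchanged, so the result is good. If the sums add up to less than $2m$, transfer into row $2$ instead.

\emph{Step 2: if $y$ is good and the support $N$ of $\vec\nu$ has at least four elements, then $z$ and $z'$ agree on $N$.} By transfers among the rows $b\geq3$, we can make each of them have sum $m$. By transfers between the first two rows, we can replace each $\nu_j$ by any nonnegative number among $\nu_j,\nu_j-2,\dots$. These are the weights in the fusion product of $\nu_j$ copies of $\omega_1$ for $\sL_2$. Apply Lemma \ref{sl2lemma} to $\sum\nu_j$ points of weight $\omega_1$, divided into legs of sizes $\nu_j$, $j\in N$. This component is heavy and has no inert legs. Proposition \ref{rows} applies to the one or two vectors that the lemma provides, and gives the claim.

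\emph{Step 3: if $y$ is good, $j\in E$ and $\nu_j=0$, then there is a good matrix with $\nu_j>0$ in which at most one other $\nu_k$ has changed, and by only one.} Let $\alpha=y_{1j}=y_{2j}$. There are three cases.

If column $j$ is constant, then $0\in\Fus(I_j)\neq\{0\}$, so $\ell\ge2$. After permuting coordinates, one of its sets $K_i$ contains $2$ and not $1$. Replacing $2$ by $1$ in that set gives $\nu_j=2$.

If column $j$ has entries both above and below $\alpha$, transfer from the former to row $1$, and from row $2$ to the latter. Again $\nu_j=2$.

Otherwise, by symmetry, suppose that its entries are at least $\alpha$ and not all equal. Transfer from a larger entry to row $1$. Before this change, the mean of the first two entries of column $j$ was below the mean of the others, while for the whole matrix these means were equal. So in some column $k\ne j$ one of the first two entries exceeds an entry in a row $b\ge3$. A transfer there restores the sum $2m$ and changes $\nu_k$ by one. The sum $\sum\nu_i$ has not decreased.

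\emph{Conclusion.} For a good matrix $|N|\ge3$, since $\nu_k\le\ell$. If $|N|=3$, then $\nu_k\ge2$ on $N$, and Step 3 enlarges $N$. So we may fix a good matrix with $|N|\ge4$. For each $j\in E\setminus N$, Step 3 gives a good matrix whose support contains $j$ and three elements of $N$. By Step 2, $z$ and $z'$ agree on $E$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and first consequences}

\begin{proof}[Proof of Theorem \ref{main}]
All divisors in \eqref{factor} are nef. So $\DD\cdot B=0$ if and only if each $\DD_v$ has degree zero on $B_v$. If $v$ is light, then $\DD_v=0$ by (C3).

Let $v$ be heavy. Only vectors $\vec\mu$ vanishing on the inert legs contribute to \eqref{factor}. By (C2), $\DD_v$ is pulled back from $\Mb_{0,E}$, and it is zero if $|E|\le3$. This proves that the condition is sufficient. Conversely, suppose that $|E|\geq4$ and $\DD_v$ has degree zero on $B_v$. Then by (C1) every $W_z(\vec\mu)$ is constant along $B_v$, and Proposition \ref{vertex} applies.
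\end{proof}

\begin{corollary}\label{separate}
Suppose that the weights are all positive multiples of $\omega_1$, or all fundamental. If $\DD\ne0$, then $z\mapsto W_z$ is injective on $\Mo_{0,n}$. In particular $\DD$ separates the points of $\Mo_{0,n}$.
\end{corollary}

\begin{proof}
By (C3) a smooth curve is heavy, and it has no inert legs. Apply Proposition \ref{columns} or Proposition \ref{vertex}.
\end{proof}

Recall that the F-curves are the one-dimensional strata of $\Mzn$, and that they span $N_1(\Mzn)$.

\begin{corollary}\label{Fcurves}
In the setting of Theorem \ref{main}, $\DD\cdot B=0$ if and only if $[B]$ lies in the linear span of the F-curves of degree zero. Hence two such divisors contract the same curves if they contract the same F-curves, and $\DD$ is ample if it is positive on all F-curves.
\end{corollary}

\begin{proof}
Suppose that $\DD\cdot B=0$. The class $[B]$ is a sum of multiples of the classes $[B_v]$, placed in the factors of the stratum. If $\DD_v=0$, all F-curves of that factor have degree zero, and they span. Otherwise $B_v$ is contracted by the forgetful map to $\Mb_{0,E}$, from which $\DD_v$ is pulled back.

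It remains to see that the kernel of a forgetful map on $N_1$ is spanned by the F-curves it contracts. For one forgotten point, a divisor of degree zero on all components of all fibers is a pullback, and these components degenerate to sums of contracted F-curves. The general case follows by induction, since F-curves lift to F-curves.
\end{proof}

\section{The models associated to conformal blocks divisors}\label{s:models}

We now compare Theorem \ref{main} with the known contractions of $\Mzn$. Only components with $p\ge4$ can move. Until \S\ref{ss:higher} we take $r=2$ and $\sum\lambda_i=2m$. We assume $m>\ell$, which by Theorem \ref{main} is equivalent to $\DD\ne0$.

\subsection{Veronese quotients}

\begin{theorem}\label{veronese}
Let $\ell\ge2$, $\gamma=\frac{\ell-1}{\ell+1}$ and $A=\frac1{\ell+1}\vec\lambda$.
\begin{enumerate}
\item $\DD(\sL_2,\ell,\vec\lambda)$ is the pullback of a base point free class on the normalization of $V^{m-\ell}_{\gamma,A}$.
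\item This class is ample if $\lambda_i+\lambda_j\le\ell+1$ for all $i\ne j$.
\item If in addition all $\lambda_i\ge2$, then the model is the Hassett space $\Mb_{0,A}$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $d=m-\ell$ we have $(d-1)\gamma+\sum a_i=d+1$ and $\phi(I)=(\lambda_I-\ell-1)/2$. Therefore
\[
h_0(I):=\lambda_I-2\sigma(I)=\min\{\lambda_I,\ell_I\},
\]
and the condition $\sum\sigma(I_j)\ge d$ of Lemma \ref{git} reads $\sum h_0(I_j)\le2\ell$. By \eqref{h}, $h\le h_0$. So $z\mapsto W_z$ contracts every curve that $\varphi_{\gamma,A}$ contracts. It therefore factors through the normalization of $V^d_{\gamma,A}$, which proves (1).

Under the hypothesis of (2), a nonempty $J\subset I$ of even size has $g_J(I)\ge\ell-1$, and so $g_J(I)\ge\ell_I$ by parity. Thus $h=h_0$, and no leg is inert. By Theorem \ref{main} and Lemma \ref{git}, the two maps contract the same curves.

In (3) we have $\ell\geq3$, and every leg has $h_0\ge2$. Let $p\ge4$. If no leg has $\lambda_I>\ell$, then $\sum h_0=2m>2\ell$. If at least two do, then $\sum h_0\ge2(\ell-1)+4$. For any leg with complement $U$, the even number $\sum h_0$ is at most $\lambda_U+\ell$, and it is the largest such even number if this is the only leg with $\lambda_I>\ell$. So a component is light exactly when $\lambda_U\le\ell+1$ for the complement $U$ of some leg.
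\end{proof}

\subsection{Equal weights}
Let $n$ be even and $\vec\lambda=k^n$ with $\ell+2\le2k<2\ell$. No leg is inert. By \eqref{h}, a leg of odd size has $h\ge k$, and a leg of even size has $h\ge2(\ell-k)$. If a component with $p\ge4$ has an odd leg, then it has two, and $\sum h\ge2k+2\min\{k,2(\ell-k)\}>2\ell$. So
\begin{equation}\label{even}
\text{a light component with $p\ge4$ has only legs of even size.}
\end{equation}
This lets us remove the F-conjecture from \cite[Theorem 5.5]{GJMS}.

\begin{corollary}
If $n$ is even, $1<k<\frac34\ell$ and $kn>2\ell$, then the model of $\DD(\sL_2,\ell,k^n)$ is $\Mb_{0,(\frac k{\ell+1})^n}$.
\end{corollary}

\begin{proof}
The bundle is nonzero because $n$ is even. If $2k\le\ell+1$, apply Theorem \ref{veronese}(3). Otherwise the Hassett space is $\Mzn$. Four even legs have $\sum h\ge8(\ell-k)>2\ell$, so $\DD$ is ample by \eqref{even}.
\end{proof}

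\begin{proposition}\label{notveronese}
Let $n$ be even and $16\le n\le2\ell$. No morphism $\varphi_{\gamma,A}$, for any $d$, $\gamma$ and $A$, contracts the same curves as $\DD(\sL_2,\ell,(\ell-1)^n)$.
\end{proposition}

\begin{proof}
Even legs have $h(I)\le|I|$. By \eqref{even}, a component with $p\ge4$ is thus light exactly when all its legs are even. Choose disjoint pairs $P_1,\dots,P_4$. Divide the other points in two ways, as $I\sqcup I'$ with $|I|=3$ and as $J\sqcup J'$ with $|J|=4$. Put $H=I\cup P_1\cup P_2$. The components with legs
\[
(I,P_1,P_2,H^c)\qquad\text{and}\qquad(H,P_3,P_4,I')
\]
are heavy, and the one with legs $(J,P_1,P_2,P_3,P_4,J')$ is light. Suppose that $\varphi_{\gamma,A}$ contracts the same curves as $\DD$.

First let $\gamma>0$, and use Lemma \ref{git}. Put $c=\sum\sigma(P_i)$ and $\kappa=\phi(I)+\phi(I')=\phi(J)+\phi(J')$. Since $\sigma>\phi$, we have $\sigma(H)+\sigma(H^c)\ge d$. Adding the inequalities $\sum\sigma\le d-1$ for the two heavy components gives
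\[
\kappa+c<\sigma(I)+\sigma(I')+c\le d-2 .
\]
A tail carrying a set $T$ of three points is heavy, so $\sigma(T^c)<d$ and $\phi(T)>0$. Hence $\phi>0$, and so $\sigma\le\phi+1$, on $J$ and $J'$. The light component now gives $d\le\kappa+2+c$, a contradiction.

Now let $\gamma=0$. By \cite{GG}, $\varphi_{0,A}$ contracts the same curves as the level one divisor with weights $\omega_{ra_i}$, where $r$ is a common denominator of the $a_i$. Apply Theorem \ref{main} to that divisor, writing $\langle S\rangle$ for the fractional part of $a_S$. A leg is inert if $\langle S\rangle=0$, and a component without inert legs is heavy exactly when $2\le\sum\langle I_j\rangle\le p-2$. None of the legs above is inert, since each is a leg of an F-curve that also has a one-point leg, and such curves are not contracted. So the first two components both have $\sum\langle I_j\rangle=2$. Adding, and using $\langle H\rangle+\langle H^c\rangle=1$, we get $1<\sum\langle P_i\rangle<3$. Then the integer $\sum\langle I_j\rangle$ for the third component lies strictly between $1$ and $5$. Its moduli are therefore not contracted, a contradiction.
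\end{proof}

\subsection{A modular interpretation for general weights}
An \emph{extremal assignment} $\mathcal Z$ selects a proper subset of the components of each stable curve, in such a way that under any specialization a component is selected if and only if all components of its limit are. Smyth \cite{Smy} associates to $\mathcal Z$ a proper algebraic space $\Mzn(\mathcal Z)$, which parametrizes the curves obtained by contracting the selected components. The birational morphism $\Mzn\to\Mzn(\mathcal Z)$ forgets exactly the moduli of those components \cite[\S3]{MSAX}. These spaces need not be projective \cite{MSAX}.

\begin{proposition}\label{smyth}
Let $n\ge5$ and $3\le\lambda_i\le\ell-2$. Suppose that $g_J([n])\ne2\ell+2$ for all $J$ of even size. Then the light components form an extremal assignment $\mathcal Z$, and the model of $\DD(\sL_2,\ell,\vec\lambda)$ is the normalization of $\Mzn(\mathcal Z)$.
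\end{proposition}

\begin{proof}
By \eqref{h}, $h(I)\ge3$ for all nonempty $I$, so no leg is inert. By Theorem \ref{main} it suffices to prove the first claim. A smooth curve is heavy, so we only need to check the condition on specializations, and we may do so one node at a time.

Let $v$ break into $v_1\cup v_2$ at a node separating $I$ from $I^c$. Let $\Sigma_1$ and $\Sigma_2$ be the sums of $h$ over the legs of $v$ inside $I$ and $I^c$. The sums for $v$, $v_1$ and $v_2$ are
\[
\Sigma_1+\Sigma_2,\qquad\Sigma_1+h(I^c),\qquad\Sigma_2+h(I).
\]
By the fusion rules $h(I)\le\Sigma_1$ and $h(I^c)\le\Sigma_2$. So if $v$ is light, then so are $v_1$ and $v_2$.

Suppose that $v_1$ and $v_2$ are light and $v$ is heavy. Then $h(I)<\Sigma_1$ and $h(I^c)<\Sigma_2$. We claim that $h(I)+\Sigma_1\ge2\ell$, with equality only if $\Sigma_1=\ell+1$ or $|I|=2$. If $h(I)=\ell_I$, this follows from $\Sigma_1\ge\ell_I+2$. Otherwise $h(I)=g_J(I)$ with $|J|$ even. As $g_J(I)<\Sigma_1$, the set $J$ meets at least two legs in odd sets. For these legs, (C5) gives $g_J(I_j)+\mu\ge\ell$ for all $\mu\in\Fus(I_j)$. The inequality follows, and equality requires that $I$ consist of just these two legs and that both sets $\Fus(I_j)$ be singletons. A fusion product of two weights strictly between $0$ and $\ell$ has at least two terms, one of which is again strictly between $0$ and $\ell$. So both legs are single points, proving the claim.

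The same claim holds for $I^c$. Since $v_1$ and $v_2$ are light, equality holds in both claims and $\Sigma_1=\Sigma_2$. As $n\ge5$, this common value is $\ell+1$. Every leg of $v$ then has $h\le\ell-2$, so $h(I_j)=g_{J_j}(I_j)$ for some $J_j\subset I_j$ of even size. The union $J$ of the $J_j$ has $g_J([n])=2\ell+2$, which was excluded.
\end{proof}

\subsection{Higher rank}\label{ss:higher}
Let $\lambda_i=\omega_{x_i}$ with $\sum x_i=rm$, and put $x_i^*=r-x_i$. By Theorem \ref{main}, $\DD\ne0$ if and only if $\ell<m<n-\ell$. We assume this.

\begin{theorem}\label{higher}
Let $r\ge3$ and $\ell\ge2$. Then $\DD\cdot B=0$ if and only if every moving component over $B$ is of one of the following kinds.
\begin{enumerate}
\item The complement $U$ of some leg satisfies $|U|\le\ell+1$, or $x_U<r+\ell$, or $x^*_U<r+\ell$.
\item We have $\ell=2$ and $p=4$, two legs are single points of weight $\omega_1$, and the other two have $x_I\equiv-1\pmod r$; or the same holds for the dual weights.
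\end{enumerate}
In particular, for $\ell\ge3$ and $x\le r/2$, the model of $\DD(\sL_r,\ell,\omega_x^n)=\DD(\sL_r,\ell,\omega_{r-x}^n)$ is the Hassett space $\Mb_{0,(1/q)^n}$, where
\[
q=\max\Big\{\ell+1,\Big\lfloor\frac{r+\ell-1}x\Big\rfloor\Big\}.
\]
\end{theorem}

\begin{proof}
Let $h(I)$ be the largest integer that is congruent to $x_I$ modulo $r$ and at most $\min\{x_I,(r-1)\ell\}$. Define $h^*(I)$ in the same way from $x^*$, and put $c(I)=r\min\{|I|,\ell\}$. Every $\mu\in\Fus(I)$ has $|\mu|\le h(I)$, $|\mu^*|\le h^*(I)$ and $|\mu|+|\mu^*|\le c(I)$.

We claim that there are integers $t\equiv x_I\pmod r$ with $c(I)-h^*(I)\le t\le h(I)$, and that for each of them some $\mu\in\Fus(I)$ has $|\mu|=t$ and $|\mu^*|=c(I)-t$. If $|I|\le\ell$, then $t=x_I$ and $\mu=\sum_{i\in I}\omega_{x_i}$. If $|I|>\ell$, the conditions on $t=x_I-r\beta$ are
\[
0\le\beta\le|I|-\ell,\qquad\ell\le t\le(r-1)\ell .
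\]
As $\beta$ runs over its range, $t$ decreases in steps of $r$ from $x_I\ge\ell$ to $r\ell-x_I^*\le(r-1)\ell$. The interval $[\ell,(r-1)\ell]$ contains at least $r$ integers, so solutions exist.

Given a solution, consider the vectors $y\in\widetilde\Pi(I)$ with $y_1\ge\beta+\ell$ and $y_r\le\beta$; one is $\sum1_{[x_i]}$. Choose one minimizing $\sum y_b^2$. Suppose that an entry exceeds $\beta+\ell$. No transfer from it can lower $\sum y_b^2$ while keeping the constraints. So $y_r=\beta$ and all other entries are at least $\beta+\ell$, which gives $t>(r-1)\ell$. In the same way, an entry below $\beta$ gives $t<\ell$. Hence $\min y=\beta$ and $\max y=\beta+\ell$, and Lemma \ref{transfer} proves the claim.

By the claim no leg is inert. Moreover $\sum|\mu_j|$ can be any multiple of $r$ from $\sum c-\sum h^*$ to $\sum h$, with $\sum|\mu_j^*|=\sum c-\sum|\mu_j|$. So a component is heavy if and only if
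\[
\sum h(I_j)>r\ell,\qquad\sum h^*(I_j)>r\ell,\qquad\sum\min\{|I_j|,\ell\}\ge2\ell+2 .
\]

Let $p\ge4$. As $n\ge2\ell+2$, the third inequality fails exactly when the complement of some leg has $|U|\le\ell+1$. The first fails if $x_U<r+\ell$, since $\sum h$ is a multiple of $r$ not exceeding $x_U+(r-1)\ell$.

Conversely, suppose that the first fails, and count the legs with $x_I>(r-1)\ell$. There is at least one, as otherwise $\sum h=rm$. If there is just one, with complement $U$, then $\sum h$ is the largest multiple of $r$ not exceeding $x_U+(r-1)\ell$, and so $x_U<r+\ell$. If there are at least two, then
\[
\sum h\ge2(r-1)(\ell-1)+2=r\ell+(r-2)(\ell-2),
\]
and we must be in case (2). Finally, in case (2) we do have $\sum h=2r$. The second inequality is dual to the first.
\end{proof}

For $\omega_1^n$ and $r,\ell\geq3$, the model is thus the Hassett space with weights $\frac1{r+\ell-1}$. The same holds for $\ell=2$ and $n=3r$, since a component of the second kind then has legs of sizes $1,1,r-1,2r-1$ and is also of the first kind. This covers the critical level $n=r(\ell+1)$, where the result was derived in \cite{BGM2} from the symmetric F-conjecture.

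\section{Conjectural generalizations}\label{s:conj}

The restriction on the weights in Theorem \ref{main} and Corollary \ref{separate} cannot simply be dropped, for any $r\ge3$. The following example is a variant of those in \cite[\S2]{BGM2}.

\begin{example}\label{ex}
Let $r\ge3$, $\ell=2$ and $\vec\lambda=(2\omega_1,2\omega_1,\omega_{r-1},\omega_{r-1},\omega_{r-2})$. By (C4), the fusion product of $2\omega_1$ and $\omega_{r-1}$ is $\omega_1$, and so $\VV$ has rank one. Hence $W_z$ is spanned by the product of the level one blocks with weights
\[
(\omega_1,\omega_1,\omega_{r-1},\omega_{r-1},0)\qquad\text{and}\qquad(\omega_1,\omega_1,0,0,\omega_{r-2}).
\]
The line spanned by the second does not depend on $z$. The line spanned by the first depends exactly on the cross-ratio of $z_1,\dots,z_4$, by Proposition \ref{vertex}. So $\DD\neq0$, but $\DD$ forgets the fifth point.
\end{example}

Thus Conjecture 5.6 of \cite{GJMS} holds for $\sL_r$ if and only if $r=2$. Corollary \ref{separate} and Example \ref{ex} are both consistent with the following weaker statement.

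\begin{conjecture}
For every conformal blocks bundle of type A there is a set $S\subset[n]$ such that, for $z,z'\in\Mo_{0,n}$, we have $W_z=W_{z'}$ if and only if $z$ and $z'$ agree on $S$.
\end{conjecture}

We have not proved this for general weights with $r\ge3$. By \eqref{factor} and (C1), it would describe the curves contracted by every type A divisor in terms of forgetful maps on the strata.

\begin{thebibliography}{GJMS}

\bibitem[AGS]{AGS} V. Alexeev, A. Gibney and D. Swinarski, \emph{Higher-level $\sL_2$ conformal blocks divisors on $\Mzn$}, Proc. Edinb. Math. Soc. 57 (2014), 7--30.

\bibitem[Bea]{Bea} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. 9 (1996), 75--96.

\bibitem[Bel]{Bel} P. Belkale, \emph{Invariant theory of $\operatorname{GL}(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004).

\bibitem[BGM1]{BGM1} P. Belkale, A. Gibney and S. Mukhopadhyay, \emph{Vanishing and identities of conformal blocks divisors}, Algebr. Geom. 2 (2015); arXiv:1308.4906.

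\bibitem[BGM2]{BGM2} P. Belkale, A. Gibney and S. Mukhopadhyay, \emph{Nonvanishing of conformal blocks divisors on $\Mzn$}, Transform. Groups 21 (2016); arXiv:1410.2459.

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006).

\bibitem[DH]{DH} I. Dolgachev and Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES 87 (1998).

\bibitem[Fak]{Fak} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. 564 (2012); arXiv:0904.2918.

\bibitem[FC]{FC} \emph{The F-conjecture is false}, preprint, arXiv:2612.44920.

\bibitem[Gia]{Gia} N. Giansiracusa, \emph{Conformal blocks and rational normal curves}, J. Algebraic Geom. 22 (2013), 773--793.

\bibitem[GG]{GG} N. Giansiracusa and A. Gibney, \emph{The cone of type A, level one conformal blocks divisors}, Adv. Math. 231 (2012); arXiv:1105.3139.

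\bibitem[GJM]{GJM} N. Giansiracusa, D. Jensen and H.-B. Moon, \emph{GIT compactifications of $\Mo_{0,n}$ and flips}, Adv. Math. 248 (2013), 242--278.

\bibitem[GJMS]{GJMS} A. Gibney, D. Jensen, H.-B. Moon and D. Swinarski, \emph{Veronese quotient models of $\Mzn$ and conformal blocks}, Michigan Math. J. 62 (2013), 721--751. Numbering as in arXiv:1208.2438.

\bibitem[GW]{GW} F. Goodman and H. Wenzl, \emph{Littlewood--Richardson coefficients for Hecke algebras at roots of unity}, Adv. Math. 82 (1990).

\bibitem[Has]{Has} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).

\bibitem[Man]{Man} C. Manon, \emph{The algebra of conformal blocks}, arXiv:0910.0577.

\bibitem[MSAX]{MSAX} H.-B. Moon, C. Summers, J. von Albade and R. Xie, \emph{Birational contractions of $\Mzn$ and combinatorics of extremal assignments}, arXiv:1508.03915.

\bibitem[RW]{RW} J. Rasmussen and M. Walton, \emph{Fusion multiplicities as polytope volumes: $N$-point and higher-genus $su(2)$ fusion}, Nuclear Phys. B 620 (2002).

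\bibitem[Smy]{Smy} D. Smyth, \emph{Towards a classification of modular compactifications of $\mathcal M_{g,n}$}, Invent. Math. 192 (2013).

\bibitem[Swi]{Swi} D. Swinarski, \emph{$\sL_2$ conformal block divisors and the nef cone of $\Mzn$}, arXiv:1107.5331.

\end{thebibliography}

\end{document}
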